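# UNIVERSALITY OF LOCAL EIGENVALUE STATISTICS FOR RANDOM MATRICES WITH MARTINGALE ENTRIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider real symmetric random matrices whose entries, read row by row, are martingale differences. The law of an entry may depend arbitrarily on all preceding entries, provided that the moments are bounded and the conditional variances are within $n^{-\gamma}$ of a profile with comparable entries and equal row sums. For every $\gamma>0$ we prove the local semicircle law on the optimal scale in the bulk, and we show that the local statistics at every fixed bulk energy are those of the Gaussian orthogonal ensemble. For $\gamma>2/3$, which is the sharp range, we prove the Tracy–Widom law.

**Contents.** 1. Introduction. 2. Proof of Theorem 1.3. 3. Proof of Theorem 1.4. 4. Proof of Theorem 1.1. 5. Proof of Theorem 1.2. References.

## 1. Introduction

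Let $X=\{X_{ij}\}_{i,j=1}^n$ be a real symmetric random matrix. Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $H=n^{-1/2}X$, with orthonormal eigenvectors $u_1,\dots,u_n$. Put
$$\mathcal F(x)=\frac1n\#\{j:\lambda_j\le x\},\qquad g(x)=\frac1{2\pi}\sqrt{(4-x^2)_+},\qquad G(x)=\int_{-\infty}^xg .$$

For independent entries, the convergence of $\mathcal F$ to $G$ goes back to Wigner [24] and Pastur [20]. Götze and Tikhomirov [14] replaced independence by a martingale-type condition. Götze, Naumov and Tikhomirov [13] allowed unequal variances as well, conditioning each entry on all the others. Merlevède, Peligrad and Peligrad [19] showed that it is enough to condition on the preceding entries. All these theorems concern the global distribution of the eigenvalues.

In the independent case much more is known. The semicircle law holds on scales just above the eigenvalue spacing, and the local statistics are those of the Gaussian orthogonal ensemble (GOE); see [5, 6, 11, 12, 23]. The extensions to dependent entries in [1, 2, 8, 10] require decay of the correlations, including those of higher order.

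Here we prove local universality under martingale conditions. Only the first two conditional moments are prescribed, as in the martingale central limit theorem.

List the entries in the order $X_{11},X_{21},X_{22},X_{31},\dots$. For $j\le i$, let $\mathfrak F_{ij}$ be generated by the entries which precede $X_{ij}$. Fix $\gamma\in(0,1]$ and an integer lag $0\le\ell\le(\log n)^{C_0}$. Put $\delta=n^{-\gamma}$ and $\mathfrak F^\ell_{ij}=\mathfrak F_{i,\max(j-\ell,1)}$. We assume that, for some numbers $\sigma_{ij}^2=\sigma_{ji}^2$ and all $p\ge1$,
$$\mathbb E(X_{ij}\mid\mathfrak F_{ij})=0,\qquad j\le i;\tag{1.1}$$
$$\big\|\mathbb E(X_{ij}^2\mid\mathfrak F^\ell_{ij})-\sigma_{ij}^2\big\|_{L^p}\le C_p\delta,\qquad j<i;\tag{1.2}$$
$$\|X_{ij}\|_{L^p}\le C_p;\tag{1.3}$$
$$0<c_0\le\sigma_{ij}^2\le C_0,\qquad \frac1n\sum_{j=1}^n\sigma_{ij}^2=1.\tag{1.4}$$
We then call $H$ *$\delta$-admissible* with *profile* $s_{ij}=\sigma_{ij}^2/n$.

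*Remark.* Conditions (1.1) and (1.2) follow from the same conditions for larger $\sigma$-algebras, in particular for those of [13]. For the same reason they survive the addition of an independent matrix with independent centered entries, the variances being added.

The main results are the following two theorems. Let $p_k$ be the $k$-point correlation function of the $\mathrm{Sine}_1$ process, the bulk limit of the GOE normalized to density one.

**Theorem 1.1.** *Assume (1.1)–(1.4) with any $\gamma>0$. For every $E\in(-2,2)$, $k\ge1$ and $O\in C_c(\mathbb R^k)$,*
$$\mathbb E\sum_{j_1,\dots,j_k\ \mathrm{distinct}}O\big(ng(E)(\lambda_{j_1}-E),\dots,ng(E)(\lambda_{j_k}-E)\big)\longrightarrow\int_{\mathbb R^k}O\,p_k .\tag{1.5}$$

**Theorem 1.2.** *Assume (1.1)–(1.4) with $\gamma>2/3$. For every $k$, the vector $n^{2/3}(\lambda_n-2,\dots,\lambda_{n-k+1}-2)$ has the same limit law as for the GOE. In particular, $n^{2/3}(\lambda_n-2)$ converges to the Tracy–Widom law $F_1$.*

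*Example.* Fix a family of laws with mean zero, variance one and uniformly bounded moments. Before each entry is drawn, an adversary inspects everything drawn so far, including the eigenvalues and eigenvectors of the current minor, and selects the law of that entry from the family. Every strategy satisfies (1.1)–(1.4) with $\gamma=1$ and $\ell=0$. So no strategy can alter the limiting local statistics.

The lag admits conditional variances which fluctuate by a constant amount. For instance, the rows of the lower triangle may be independent copies of an ARCH-type sequence $\epsilon_jf(\epsilon_{j-1},\epsilon_{j-2},\dots)$. Here the $\epsilon_j$ are independent signs, $\mathbb Ef^2=1$, and the dependence of $f$ on its $a$-th argument decays geometrically in $a$.

*Remark.* The GOE multiplied by $1+\delta$ shows that Theorem 1.2 fails for $\gamma\le2/3$. Our assumptions on moments and variances are stronger than the averaged ones of [13], and some strengthening is necessary. The GOE with its last $\lfloor\sqrt n\rfloor$ rows and columns set to zero satisfies the conditions of [13], but violates (1.5) at $E=0$.

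We say that an event holds *with high probability* (w.h.p.) if its probability is $1-O(n^{-D})$ for every $D$. We write $Y\prec a$, or $Y=O_\prec(a)$, if $|Y|\le n^\varepsilon a$ w.h.p. for every $\varepsilon>0$. Such bounds are uniform in all free parameters and over all matrices satisfying our assumptions with given constants.

For $z=E+i\eta$ put $R=(H-z)^{-1}$ and $m_n=n^{-1}\operatorname{Tr}R$. Let $m=m(z)$ be the Stieltjes transform of $G$, and let $\rho=\operatorname{Im}m$. For $0<\varepsilon<\gamma$ define
$$\mathbf D_\varepsilon=\{|E|\le5,\ n^\varepsilon\delta\le\eta\le10,\ n\eta\rho\ge n^\varepsilon\},\qquad
\mathbf B_\varepsilon=\{|E|\le2-\varepsilon,\ n^{-1+\varepsilon}\le\eta\le10\}.$$
Theorems 1.1 and 1.2 rest on the following local law and its consequences.

**Theorem 1.3.** *Assume (1.1)–(1.4). For $z\in\mathbf D_\varepsilon$,*
$$|m_n-m|\prec\frac1{n\eta}+\frac{\delta\rho}\eta,\qquad \max_{i,j}|(R-m)_{ij}|\prec\sqrt{\frac\rho{n\eta}}+\frac{\delta\rho}\eta .$$
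*For $z\in\mathbf B_\varepsilon$ the same bounds hold with $\delta$ in place of $\delta\rho/\eta$.*

**Theorem 1.4.** *Assume (1.1)–(1.4).*

1. *We have $\sup_x|\mathcal F(x)-G(x)|\prec\delta$. For $\gamma=1$ this is the optimal rate $n^{-1+o(1)}$.*
2. *We have $\|u_j\|_\infty\prec n^{-1/2}$ for all $j$ with $|\lambda_j|\le2-\varepsilon$. If $\gamma=1$, this holds for all $j$.*
3. *If $\gamma>2/3$ and $G(\mu_j)=(j-\frac12)/n$, then*
$$|\lambda_j-\mu_j|\prec n^{-2/3}\min(j,n+1-j)^{-1/3}+\delta .$$

The usual proofs of local laws remove a row, or expand in one entry while the others are held fixed. Neither is possible here, because all later entries depend on that row or entry. Instead we let the matrix grow one row at a time and move a diagonal spectral parameter so that the resolvent is nearly a martingale. This is a discrete form of the method of characteristics [15, 20, 22]. Our bound on the extreme eigenvalues also uses a moving barrier, an idea from [3].

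For universality we follow the strategy of [11] and use two results on matrices with a small GOE component [16, 17], stated below as Propositions 4.4 and 5.2. The difficulty is to produce that component, since Lindeberg replacement [7, 23] reaches only the last few rows. In the bulk we move Gaussian noise from those rows to the whole matrix by means of an equidistribution property of the eigenvectors. Equidistribution was used for a related comparison for band matrices in [25]. At the edge we trade each of the last rows for a Gaussian perturbation of the remaining minor; replacement of whole columns at the edge appears in [21].

For the related ensemble of sample covariance matrices, a local law and the Tracy–Widom law were recently obtained from concentration of quadratic forms in the columns [9, 18].

Sections 2 and 3 contain the proofs of Theorems 1.3 and 1.4. Sections 4 and 5 contain those of Theorems 1.1 and 1.2.

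We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. The upper left $k\times k$ minor of $H$ is $H_k$, and $\mathfrak F_k=\sigma(H_k)$. We put $S_l=\operatorname{diag}(s_{l1},\dots,s_{ln})$. Diagonal matrices are restricted to the first $k$ coordinates when combined with $k\times k$ matrices. The letter $\Gamma$ denotes a symmetric matrix with independent centered Gaussian entries of variance $1$ off the diagonal and $2$ on it, independent of everything else.

For variables with polynomially bounded moments and deterministic $a\ge n^{-C}$, the bound $Y\prec a$ is equivalent to $\|Y\|_{L^p}=O(n^\varepsilon a)$ for all $p$ and $\varepsilon$. It therefore passes to conditional expectations. By Burkholder's inequality, martingale differences $d_j$ satisfy
$$\sum|d_j|^2\prec a^2\quad\Longrightarrow\quad\sum d_j\prec a.\tag{1.6}$$

## 2. Proof of Theorem 1.3

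### 2.1. Quadratic forms in one row

**Lemma 2.1.** *Let $x=(H_{k+1,j})_{j\le k}$. Let the complex vector $b$ and the complex symmetric matrix $A$ be $\mathfrak F_k$-measurable. Then $b^Tx\prec n^{-1/2}\|b\|$ and*
$$x^TAx=\operatorname{Tr}S_{k+1}A+\xi(A)+O_\prec\Big(\frac\delta n\sum_j|A_{jj}|\Big),$$
*where $\mathbb E(\xi(A)\mid\mathfrak F_k)=0$ and $\xi(A)\prec n^{-1}\|A\|_F$.*

*Proof.* We may assume $\|b\|=\|A\|_F=1$. Since $x_j\prec n^{-1/2}$, the first claim follows from (1.6). Put
$$\xi(A)=2\sum_jx_j\sum_{i<j}A_{ij}x_i+\sum_jA_{jj}\big(x_j^2-\mathbb E(x_j^2\mid\mathfrak F^\ell_{k+1,j})\big).$$
The first sum is a martingale whose $j$-th term is $O_\prec(\|Ae_j\|/n)$. The second splits into $\ell+1$ martingales according to the residue of $j$ modulo $\ell+1$. Now apply (1.6) and (1.2). ∎

### 2.2. Adding one row

We recall some standard facts [4]. Let $|E|\le5$, $0<\eta\le10$ and $\kappa=||E|-2|$. Then $z+m=-1/m$, $c\le|m|\le1$ and $\eta\le C\rho$. Moreover $\rho\asymp\sqrt{\kappa+\eta}$ for $|E|\le2$, and $\rho\asymp\eta/\sqrt{\kappa+\eta}$ for $|E|\ge2$.

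Fix $z\in\mathbf D_\varepsilon\cup\mathbf B_\varepsilon$ and define
$$Z_k=z+m\sum_{l>k}S_l,\qquad R_k=(H_k-Z_k)^{-1},\qquad \eta_k=\eta+\rho\frac{n-k}n,\qquad\psi_k=\frac\rho{n\eta_k}.$$
Thus $R_n=R$ and $\operatorname{Im}Z_k\asymp\eta_k$. Since $1/\psi_k=n\eta/\rho+n-k$, the sequence $\psi_k$ increases, and
$$\frac cn\le\psi_k\le Cn^{-\varepsilon}\rho^2,\qquad\sum_k\psi_k\le C\log n,\qquad\sum_{j\le k}\psi_j^2\le C\psi_k.\tag{2.1}$$
The matrix $R_k$ is complex symmetric and satisfies
$$\operatorname{Im}R_k=R_k^*(\operatorname{Im}Z_k)R_k.\tag{2.2}$$

Let $T$ be the first $k$ with $\max_{i,j}|(R_k-m)_{ij}|>n^{-\varepsilon/4}\rho$, and let $T=n$ if there is none. For $k<T$, (2.2) gives
$$\|R_k\|\le Cn\psi_k/\rho,\qquad\|R_ke_j\|^2\le Cn\psi_k,\qquad\|R_k\|_F^2\le Cn^2\psi_k.\tag{2.3}$$
For use in Section 3, we work with a stopping time $T'\le T$ and a number $\rho_*\in[\rho,1]$ such that
$$\operatorname{Tr}|R_k|^4\le Cn^4\psi_k^3/\rho_*^2\qquad\text{for }k<T'.\tag{2.4}$$
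By (2.3), the choice $T'=T$, $\rho_*=\rho$ is always allowed.

For $B\in\{S_1,\dots,S_n,I/n\}$ put
$$\theta_k(B)=\operatorname{Tr}B(R_k-m),\qquad t_k(B)=\operatorname{Tr}S_{k+1}R_kBR_k+B_{k+1,k+1},\qquad y_k=|\theta_k(S_{k+1})|.$$
Then $\theta_0=0$. For $k<T$ we have $|t_k(B)|\le C\psi_k$ and $y_k\le n^{-\varepsilon/4}$.

**Lemma 2.2.** *Fix $\varepsilon'>0$ and put $\mathcal E_k=n^{\varepsilon'}(\psi_k/\rho_*+\delta)$. W.h.p., for all $k\le T'$ and all $B$,*
$$|\theta_k(B)|\le\mathcal E_k+\sum_{j<k}\big(|t_j(B)|+n^{-\varepsilon/5}\psi_j\big)y_j.\tag{2.5}$$

*Proof.* Let $k<T'$. Write $S=S_{k+1}$, $\psi=\psi_k$, $h=H_{k+1,k+1}$, and let $x$ be as in Lemma 2.1. Put
$$\tilde R=(H_k-Z_{k+1})^{-1}=(1+mR_kS)^{-1}R_k=R_k-mR_kS\tilde R .$$
Since $\|R_kS\|=o(1)$, the matrix $\tilde R$ also satisfies (2.3) and (2.4), and $\tilde R_{jj}=(R_k)_{jj}+O(\psi)$. Block inversion gives
$$R_{k+1}=(\tilde R\oplus0)+w\,\hat x\hat x^T,\qquad \hat x=(\tilde Rx,-1),\qquad w=(1/m-\omega)^{-1}.\tag{2.6}$$
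Here, by $z+m=-1/m$, (1.4) and Lemma 2.1,
$$\omega=x^T\tilde Rx-h-m\sum_{j\le k+1}s_{k+1,j}=\theta_k(S)+\xi(\tilde R)-h+O_\prec(\psi+\delta).$$
As $\xi(\tilde R)-h\prec\sqrt\psi$, it follows that
$$w-m=m^2\big(\theta_k(S)+\xi(\tilde R)-h\big)+O_\prec(\psi+\delta+y_k^2).\tag{2.7}$$

By (2.6),
$$\theta_{k+1}(B)-\theta_k(B)=-m\operatorname{Tr}BR_kS\tilde R+w\,x^T\tilde RB\tilde Rx+(w-m)B_{k+1,k+1}.$$
Apply Lemma 2.1 to $\tilde RB\tilde R$. Its centered part is $O_\prec(\psi^{3/2}/\rho_*)$ and its error term is $O_\prec(\delta\psi)$. Exchanging $\tilde R$ and $R_k$ in the traces costs $Cn^{-3}\operatorname{Tr}|R_k|^3\le C\psi^2/\rho_*$. Hence the increment equals
$$(w-m)t_k(B)+w\,\xi(\tilde RB\tilde R)+O_\prec(\psi^2/\rho_*+\delta\psi).$$
Using (2.7) and $\sqrt\psi/\rho_*\le Cn^{-\varepsilon/2}$, we rewrite this as
$$m^2t_k(B)\theta_k(S)+\Big[m^2t_k(B)\big(\xi(\tilde R)-h\big)+m\,\xi(\tilde RB\tilde R)\Big]+O_\prec\Big(\psi\big(\psi/\rho_*+\delta+n^{-\varepsilon/4}y_k\big)\Big).$$
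The bracket is a martingale difference of size $O_\prec(\psi^{3/2}/\rho_*)$. Sum over the steps and use (1.6), (2.1) and $|m|\le1$. ∎

### 2.3. Stability of the recursion

Gronwall's inequality with $|t_j|\le C\psi_j$ would lose a power of $n$. We avoid this loss by showing that the kernel in (2.5) is almost substochastic.

**Lemma 2.3.** *For $k\le T'$ we have $\theta_k(B)\prec\psi_k(1/\rho_*+n\delta)$.*

*Proof.* For $j<k<T'$ put $P_{jk}=|t_j(S_{k+1})|+n^{-\varepsilon/5}\psi_j$. Then $P_{jk}\le C\psi_j$, and w.h.p.
$$y_k\le\mathcal E_k+\sum_{j<k}y_jP_{jk}.\tag{2.8}$$
Since $\sum_{l>j}S_l\le\operatorname{Im}Z_j/\rho$, identity (2.2) gives
$$\sum_{l>j+1}|t_j(S_l)|\le\sum_{a\le j}s_{j+1,a}\frac{\operatorname{Im}(R_j)_{aa}}\rho+\sum_{l>j+1}s_{j+1,l}\le1+n^{-\varepsilon/4}.$$
Also $(n-j)\psi_j\le1$. Therefore $\sum_kP_{jk}\le1+2n^{-\varepsilon/5}$.

Fix $k_1<T'$ and let $J=\{j\ge0:k_1-c/\psi_{k_1}<j\le k_1\}$. If $c$ is small, then $\sum_{k\le k_1}P_{jk}\le\frac12$ for $j\in J$. Summing (2.8) over $k\le k_1$ yields
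$$\frac12\sum_{j\in J}y_j\le\sum_{k<n}\mathcal E_k+2n^{-\varepsilon/5}\sum_{j<T'}y_j .$$
The range $0\le j<T'$ is covered by $O(\log n)$ such sets $J$. Hence $\sum_{j<T'}y_j\le C\log n\sum_k\mathcal E_k$, and so $\sum_{j<T'}y_j\prec1/\rho_*+n\delta$. Insert this in (2.5). ∎

In the bulk the kernel is much smaller, because of cancellation.

**Lemma 2.4.** *Let $z\in\mathbf B_\varepsilon$. For $k\le T$ we have $\theta_k(B)\prec\psi_k+\delta$, and w.h.p.*
$$\max_{l,l'}|\operatorname{Tr}S_lR_kS_{l'}R_k|\le C/n+n^{-\varepsilon/6}\psi_k.\tag{2.9}$$

*Proof.* Now $\rho\asymp1$. Put $U_k(l,l')=\operatorname{Tr}S_lR_kS_{l'}R_k+s_{ll'}$, so that $t_k(S_l)=U_k(l,k+1)$. Let $k<T$ and $A=\tilde RS_l\tilde RS_{l'}\tilde R$. By (2.6), the increment of $U_k(l,l')$ is the sum of three terms:
$$\operatorname{Tr}S_l\tilde RS_{l'}\tilde R-\operatorname{Tr}S_lR_kS_{l'}R_k=-2m\operatorname{Tr}SA+O(\psi^3),$$
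$$2w\,x^TAx=2w\operatorname{Tr}SA+O_\prec(\psi^{5/2}+\delta\psi^2),$$
$$w^2(\hat x^TS_l\hat x)(\hat x^TS_{l'}\hat x)=w^2t_k(S_l)t_k(S_{l'})+O_\prec(\psi^{5/2}+\delta\psi^2).$$
Since $\operatorname{Tr}SA=O(\psi^2)$ and $w-m\prec n^{-\varepsilon/4}$, we obtain, entry by entry,
$$U_{k+1}=U_k+m^2U_ke_{k+1}e_{k+1}^TU_k+O_\prec(n^{-\varepsilon/4}\psi_k^2).\tag{2.10}$$

Let $\Sigma=(s_{ij})$, let $\Pi_k$ project on the first $k$ coordinates, and put
$$U_k^0=\Sigma+m^2\Sigma\Pi_k(1-m^2\Pi_k\Sigma\Pi_k)^{-1}\Pi_k\Sigma .$$
The matrix $(s_{ij}-c_0/n)$ has norm at most $1-c_0$, so the spectrum of $\Pi_k\Sigma\Pi_k$ lies in $[c_0-1,1]$. On this interval $|1-m^2a|\ge c$. This is clear for $a<0$, and for $a\ge0$ it follows from $|1\pm m\sqrt a|\ge\rho$. The rows of $\Sigma$ have length $O(n^{-1/2})$, so the entries of $U^0_k$ are $O(1/n)$.

We have $U_0^0=U_0$. By the rank-one resolvent identity, $U^0_k$ satisfies (2.10) with error $O(n^{-3})$. Thus $D_k=\max_{l,l'}|(U_k-U_k^0)(l,l')|$ satisfies, w.h.p.,
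$$D_{k+1}\le(1+C/n)D_k+D_k^2+n^{-\varepsilon/5}\psi_k^2 .$$
If $D_j\le n^{-\varepsilon/6}\psi_j$ for all $j<k$, then (2.1) gives $D_k\le Cn^{-\varepsilon/5}\psi_k$. This proves (2.9) by induction.

Consequently $\sum_j\max_kP_{jk}\le C$, and Gronwall's inequality in (2.8) gives $y_k\le C\mathcal E_k$. The bound on $\theta_k(B)$ follows from (2.5). ∎

### 2.4. The entries of the resolvent

Put $\Phi_k=\sqrt{\psi_k}+n\delta\psi_k$ when working in $\mathbf D_\varepsilon$, and $\Phi_k=\sqrt{\psi_k}+\delta$ when working in $\mathbf B_\varepsilon$. In both cases $\Phi_k\le Cn^{-\varepsilon/2}\rho$. By (2.7) and the last two lemmas, $w-m\prec\Phi_k$ for $k<T$.

**Lemma 2.5.** *Fix $k_0$. Let $v$ be a real $\mathfrak F_{k_0}$-measurable vector supported on the first $k_0$ coordinates. For $k_0\le k\le T$,*
$$v^TR_kv-v^TR_{k_0}v\prec\frac{\Phi_k}\rho\operatorname{Im}v^TR_{k_0}v .$$

*Proof.* Normalize $v$ so that $\operatorname{Im}v^TR_{k_0}v=\rho$, and stop also when $\operatorname{Im}v^TR_kv$ first exceeds $2\rho$. Before stopping, $\|R_kv\|^2\le Cn\psi_k$ by (2.2). By (2.6) and Lemma 2.1, the increment of $v^TR_kv$ is
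$$-m\,v^T\tilde RS\tilde Rv+O(\psi_k^2/\rho)+w(v^T\tilde Rx)^2=m\,\xi(\tilde Rvv^T\tilde R)+O_\prec(\Phi_k\psi_k).$$
The martingale difference on the right is $O_\prec(\psi_k)$. By (1.6) and (2.1), the sum of the increments up to time $k$ is $O_\prec(\Phi_k)$. In particular, w.h.p. the additional stopping does not occur. ∎

Let $j<i\le T$. By (2.6) and Lemma 2.1, the new entries $(R_i-m)_{ii}$ and $(R_i)_{ij}$ are $O_\prec(\Phi_i)$. Apply Lemma 2.5 with $k_0=i$, first to $v=e_i$ and then to $v=e_i\pm e_j$. This gives
$$\max_{i,j}|(R_k-m)_{ij}|\prec\Phi_k\le Cn^{-\varepsilon/2}\rho\qquad\text{for }k\le T.$$
Hence $T=n$ w.h.p. Taking $k=n$ here and in Lemmas 2.3 and 2.4 proves Theorem 1.3. ∎

## 3. Proof of Theorem 1.4

By a union bound over a fine grid, Theorem 1.3 holds for all $z$ simultaneously. To reach smaller $\eta$ we use the following consequence of the spectral theorem. If $|z-z_1|\le C\operatorname{Im}z_1$, then
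$$|R_{ij}(z)-R_{ij}(z_1)|\le C'\frac{\operatorname{Im}z_1}{|\operatorname{Im}z|}\max_a\operatorname{Im}R_{aa}(z_1).\tag{3.1}$$
The analogous bound holds for $m_n$ and for $m$.

### 3.1. The counting function

Let $\eta_1$ be the least $\eta$ with $E+i\eta\in\mathbf D_\varepsilon$. Then $\eta_1\rho(E+i\eta_1)\le Cn^{2\varepsilon}(n^{-1}+\delta\sqrt{\kappa+\delta})$. Use Theorem 1.3 above $\eta_1$ and (3.1) below it. Since $\varepsilon$ is arbitrary,
$$\eta|m_n-m|\prec n^{-1}+\delta\sqrt{\kappa+\eta+\delta}\qquad(|E|\le5,\ 0<\eta\le10).\tag{3.2}$$

Let $1/n\le l\le1$ and let $J$ be an interval of length at most $6l$. Suppose that $a\ge1/n$ bounds $\eta|m_n-m|$ whenever $\operatorname{dist}(E,J)\le2l$ and $\eta\le2l$. Then
$$\Big|\int_Jd(\mathcal F-G)\Big|\le Ca\log n.\tag{3.3}$$
This is the usual Helffer–Sjöstrand estimate [4]. Smooth the indicator of $J$ on the scale $1/n$ to a function $f$, and extend it as $(f+i\eta f')\chi(\eta/l)$ with a cutoff $\chi$. The terms with $\chi'$ contribute $O(a)$, and so does the term $\eta f''$ for $\eta<1/n$. For $\eta>1/n$, integration by parts in $E$ and Cauchy's estimate give $O(a\log n)$.

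Apply (3.2) and (3.3) with $l=1$ to all $J\subset[-3,3]$, including $[-3,3]$ itself. This proves part 1.

### 3.2. The extreme eigenvalues

**Lemma 3.1.** *If $\gamma>2/3$, then $\|H\|\le2+n^{-2/3+\varepsilon}$ w.h.p., for every $\varepsilon>0$.*

*Proof.* By symmetry it suffices to bound $\lambda_n$. We may assume $\varepsilon<\gamma-2/3$. Put
$$\kappa=n^{-2/3+\varepsilon},\quad E=2+\kappa,\quad L=n^{\varepsilon/10},\quad s=L^{-4},\quad d_k=\kappa+\sqrt\kappa\,\frac{n-k}n,\quad N_k=n\sqrt\kappa\,d_k .$$
For real $y>2$ the symmetric matrix $Y_k(y)=Z_k(y)-H_k$ increases with $y$. On $J=[2+\kappa/2,2+2\kappa]$ its derivative is $\asymp d_k/\kappa$. Let $b_k=\inf\{y>2:Y_k(y)>0\}$, so that $b_0=2$ and $b_n=\max(\lambda_n,2)$.

The points $y+is\kappa$ and $y+i\kappa$ with $y\in J$ lie in $\mathbf D_{\varepsilon/2}$. At all of them $\psi_k\asymp\sqrt\kappa/(nd_k)$. We use only polynomially many of these points, so we may assume that $T=n$ and $\|R_k\|_F^2\le CN_k/d_k^2$ at each.

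Let $q=\lceil20/\varepsilon\rceil$. For $1\le j\le q+1$ put $E_j=E+j\kappa/L$ and $z_j=E_j+is\kappa$. Consider the properties
$$\text{(a)}\ \ b_k\le E-\kappa/L,\qquad\qquad\text{(b)}\ \ \max_j\operatorname{Tr}|R_k(z_j)|^4\le C_*N_k/d_k^4,$$
where $C_*$ is a large constant. Let $T_1$ be the first $k$ at which one of them fails, or $n$ if there is none. Property (b) is (2.4) with $\rho_*=\sqrt\kappa$, and $n\delta\sqrt\kappa\le1$. So Lemma 2.3 gives
$$\operatorname{Tr}R_k(z_j)-km(z_j)\prec1/d_k\qquad(k\le T_1).\tag{3.4}$$
We show in three steps that w.h.p. (a) and (b) hold at $T_1$. Then $T_1=n$, and the lemma follows.

*Step 1: (a) at time $k$ implies $b_{k+1}\le E$.* Since $m(E)<0$, the upper left block of $Y_{k+1}(E)$ is at least $Y_k(E)\ge cd_k/L$. In the notation of (2.6), its Schur complement is $-1/w(E)$.

Let $z=E+is\kappa$. We know that $w(z)=-1+o(1)$. Also $\|Z_{k+1}(z)-Z_{k+1}(E)\|\le Csd_k$ and $sL\to0$. By the resolvent identity and (2.2),
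$$|x^T(\tilde R(E)-\tilde R(z))x|\le Csd_k\|\tilde R(z)x\|^2\le C\operatorname{Im}x^T\tilde R(z)x\le C|\operatorname{Im}w(z)^{-1}|=o(1).$$
Thus $-1/w(E)=1+o(1)$, and $Y_{k+1}(E)>0$.

*Step 2: $b_k\le E$ implies (b).* Compare the singular values of $Y_k(y)$ and $Y_k(y+is\kappa)$. This shows that $Y_k(y)$ has at most
$$Cs^2d_k^2\|R_k(y+is\kappa)\|_F^2\le Cs^2N_k$$
eigenvalues of modulus $O(sd_k)$.

An ordered eigenvalue of $Y_k(E_j)$ below $cd_k$ vanishes at some point of $J$. It is therefore $O(sd_k)$ at a point of a grid in $J$ of mesh $s\kappa$. Hence there are at most $CsN_k$ such eigenvalues. Each is at least $c'd_k/L$, so together they contribute at most $CsL^4N_k/d_k^4=CN_k/d_k^4$ to $\operatorname{Tr}Y_k(E_j)^{-4}$.

The remaining eigenvalues contribute at most $Cd_k^{-2}\|R_k(E_j+i\kappa)\|_F^2\le CN_k/d_k^4$. Since $sL\to0$, we may replace $E_j$ by $z_j$. This gives (b) if $C_*$ is large enough.

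*Step 3: $b_k\le E$ and (3.4) imply (a).* The function $\operatorname{Tr}R_k(z)$ maps the upper half-plane to itself and behaves like $-k/z$ at infinity. It is therefore the Stieltjes transform of a positive measure $\nu_k$, which is supported on $(-\infty,b_k]$. If $b_k\in J$, then $\operatorname{Tr}Y_k(y)^{-1}\ge c\kappa/(d_k(y-b_k))$ as $y\downarrow b_k$. So $\nu_k(\{b_k\})\ge c\kappa/d_k$.

Take the $q$-th finite difference of (3.4) in $j$. The term $km(z_j)$ contributes $O(n\sqrt\kappa L^{-q})=O(1)$. Hence
$$\Big(\frac\kappa L\Big)^q\int\frac{d\nu_k(y)}{\prod_{j=1}^{q+1}(z_j-y)}\prec\frac1{d_k}.$$
For $y\le E$ each factor $z_j-y$ has argument at most $sL=o(1)$. So the real part of the integrand is at least half its modulus. If $b_k>E-\kappa/L$, the atom at $b_k$ alone contributes at least $cL/d_k$. W.h.p. this is impossible. ∎

### 3.3. Delocalization and rigidity

We have $u_j(a)^2\le\eta\operatorname{Im}R_{aa}(\lambda_j+i\eta)$. Taking $\eta=n^{-1+\varepsilon'}$ with $\varepsilon'$ arbitrarily small gives part 2 in the bulk. If $\gamma=1$, take $\eta=\eta_1$ and use Lemma 3.1.

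Let $\gamma>2/3$. For $x\in[0,2]$ apply (3.3) to $J=(x,2+n^{-2/3+\varepsilon}]$ with $l=|J|/6$, and argue symmetrically for $x<0$. By Lemma 3.1,
$$|\mathcal F(x)-G(x)|\prec n^{-1}+\delta\,(2-|x|+n^{-2/3})^{1/2}\qquad(|x|\le2).$$
If $|\lambda_j|>2$, this bound at $x=\pm2$ and Lemma 3.1 give part 3. Otherwise evaluate it at $\lambda_j$ and use
$$|G(\lambda_j)-G(\mu_j)|\ge c|\lambda_j-\mu_j|\max(2-|\lambda_j|,2-|\mu_j|)^{1/2},$$
together with $2-|\mu_j|\asymp(\min(j,n+1-j)/n)^{2/3}$. This proves Theorem 1.4. ∎

## 4. Proof of Theorem 1.1

We may assume $\gamma\le1/2$. Put
$$M=\lfloor n^{\gamma/4}\rfloor,\qquad r=M^2,\qquad \eta_0=M/n,\qquad z_0=E+i\eta_0,\qquad k_0=n-M.$$
By inclusion–exclusion and the density of tensor products, it suffices to show that $\mathbb EF(H)$ has the limit prescribed by (1.5) when
$$F(H)=\prod_{a=1}^k\operatorname{Tr}\varphi_a(n(H-E)),\qquad\varphi_a\in C_c^\infty(\mathbb R).$$
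The Helffer–Sjöstrand formula gives compactly supported functions $\chi_a$ such that
$$\operatorname{Tr}\varphi_a(n(H-E))=\int_{\mathbb C}\chi_a(\zeta)\,m_n(E+\zeta/n)\,d^2\zeta,\qquad|\chi_a(\zeta)|\le C|\operatorname{Im}\zeta|^{10}.\tag{4.1}$$
Apply Theorem 1.3 at $z_1=E+in^{-1+\varepsilon}$, and then (3.1). Simultaneously for all $z=E+\zeta/n$ in (4.1), we get
$$\max_{i,j}|R_{ij}|\prec|\operatorname{Im}\zeta|^{-1},\qquad\max_{i,j}|(R^2)_{ij}|\prec n|\operatorname{Im}\zeta|^{-2}.\tag{4.2}$$

### 4.1. Replacement of the last rows

Let $\hat H$ be obtained from $H$ by replacing the entries in the last $r+M$ rows and columns by independent centered Gaussian variables with variances $s_{ij}$.

**Lemma 4.1.** *We have $\mathbb EF(H)-\mathbb EF(\hat H)\to0$.*

*Proof.* Replace the entries one at a time, starting from the last. Every intermediate matrix is admissible. By the resolvent identity at $z_1$, the bounds (4.2) persist when $\ell+1$ entries are changed by $O_\prec(n^{-1/2})$. At all such matrices, (4.1) shows that the derivatives of $F$ of order at most three are $O_\prec(1)$. They are always at most $n^C$.

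Expand $F$ to second order in the entry $H_{ij}$ which is being replaced, around the value zero. The coefficients depend only on earlier entries and on independent Gaussian variables. So the linear term has mean zero by (1.1).

In the quadratic coefficient, set to zero the at most $\ell$ entries of row $i$ which directly precede $H_{ij}$. This changes the coefficient by $O_\prec(n^{-1/2})$, and (1.2) then applies. One replacement therefore costs $O_\prec(\delta/n+n^{-3/2})$ off the diagonal and $O_\prec(1/n)$ on it. The total is $O_\prec(r\delta+rn^{-1/2})=O_\prec(M^{-2})$. ∎

### 4.2. Equidistribution of eigenvectors

Let $\mathcal I=\{k_0-r+1,\dots,k_0\}$ and let $\Pi$ project on these coordinates. Put
$$D=\sum_{i\in\mathcal I}S_i,\qquad B=D-\Pi .$$
Then $D\asymp r/n$, $\operatorname{Tr}B=0$ and $\operatorname{Tr}|B|\le2r$.

**Lemma 4.2.** *Let $H$ be $M^{-1}$-admissible with profile $(s_{ij})$. Suppose that the entries in its last $r+M$ rows are independent up to symmetry, and independent of the other entries. Then*
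$$\Xi:=\frac nr\max_{|\lambda_j-E|\le\eta_0}|u_j^TBu_j|\qquad\text{satisfies}\qquad\mathbb E\,\Xi\prec M^{-1/32}.$$

*Proof.* We first use the rows in $\mathcal I$ to prove an averaged bound for $A=H_{k_0}$. The last $M$ rows then turn it into a bound for every eigenvector.

Put $d_i=\sum_{l>k_0}s_{il}$. The matrix $A$ is $M^{-1}$-admissible with the profile
$$s_{ij}+d_id_j\Big/\sum_{l\le k_0}d_l=s_{ij}(1+O(\eta_0)).$$
In this proof $R=(A-z_0)^{-1}$ and $m=m(z_0)$. Apply Theorem 1.3 and (2.9) with $\varepsilon=7\gamma/32$. The change of profile costs only $O_\prec(\eta_0/M)$ in (2.9), so
$$\max_{a,b}|(R-m)_{ab}|\prec M^{-1/2},\qquad\operatorname{Tr}DRDR\prec r^2M^{-9/8}.\tag{4.3}$$

*Step 1: a Hilbert–Schmidt bound.* Let $i\in\mathcal I$ and $a,b\ne i$. Let $R^{(i)}$ be the resolvent of $A$ with row and column $i$ removed; it is independent of that row. We have
$$R_{ia}=-R_{ii}\sum_{b\ne i}A_{ib}R^{(i)}_{ba},\qquad R^{(i)}_{ba}=R_{ba}-\frac{R_{bi}R_{ia}}{R_{ii}}=R_{ba}+O_\prec(M^{-1}).$$
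Let $(R',m')$ be either $(R,m)$ or $(\bar R,\bar m)$. It follows that
$$\mathbb ER_{ia}R'_{ia}=mm'\,\mathbb E(RS_iR')_{aa}+O_\prec(M^{-3/2}).$$
For $a=i$ the same holds with error $O_\prec(1)$. Summing over $i$ and $a$, we find for $P\in\{\Pi,D\}$ that
$$\mathbb E\operatorname{Tr}\Pi RPR'=mm'\,\mathbb E\operatorname{Tr}DRPR'+O_\prec(r^2M^{-3/2}).$$

For $R'=\bar R$ we have $mm'=1+O(\eta_0)$. Hence $\mathbb E\operatorname{Tr}BRB\bar R\prec r^2M^{-3/2}$. For $R'=R$, take first $P=D$ and then $P=\Pi$. With (4.3) this gives $\mathbb E\operatorname{Tr}BRBR\prec r^2M^{-9/8}$. Therefore the real symmetric matrix $K=(\operatorname{Im}R)^{1/2}B(\operatorname{Im}R)^{1/2}$ satisfies
$$\mathbb E\|K\|_F^2=\tfrac12\operatorname{Re}\mathbb E\big(\operatorname{Tr}BRB\bar R-\operatorname{Tr}BRBR\big)\prec r^2M^{-9/8}.$$

*Step 2: a trace norm bound.* Let $L=M^{1/16}$, and let $Q$ be the spectral projection of $A$ on $[E-L\eta_0,E+L\eta_0]$. W.h.p. its rank is $O(LM)$, so $\|QK\|_1\le C\sqrt{LM}\,\|K\|_F$. Moreover
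$$(1-Q)\operatorname{Im}R\le\frac2L\operatorname{Im}(A-E-iL\eta_0)^{-1}.$$
By the Cauchy–Schwarz inequality and Theorem 1.3,
$$\|(1-Q)K\|_1\le\big(\operatorname{Tr}|B|(1-Q)\operatorname{Im}R\big)^{1/2}\big(\operatorname{Tr}|B|\operatorname{Im}R\big)^{1/2}\prec r/\sqrt L .$$
Thus $\mathbb E\|K\|_1\prec rM^{-1/32}$.

*Step 3: individual eigenvectors.* Diagonalize $K=\sum_\beta c_\beta f_\beta f_\beta^T$ and put $v_\beta=(\operatorname{Im}R)^{-1/2}f_\beta$. These vectors are $\mathfrak F_{k_0}$-measurable and satisfy $\eta_0\|Rv_\beta\|^2=1$. On the first $k_0$ coordinates, $B=\sum_\beta c_\beta v_\beta v_\beta^T$.

Let $z=y+i\eta$ with $|y-E|\le\eta_0$ and $\eta=n^{-1+\varepsilon}\le\eta_0$, where $\varepsilon$ is now arbitrarily small. Then $\operatorname{Im}Z_{k_0}(z)\asymp\eta_0$ and $\|Z_{k_0}(z)-z_0\|\le C\eta_0$. By (2.2) and the resolvent identity,
$$\operatorname{Im}v_\beta^TR_{k_0}(z)v_\beta\le C\eta_0\|Rv_\beta\|^2=C .$$
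Lemma 2.5 gives $\operatorname{Im}v_\beta^T(H-z)^{-1}v_\beta\le2C$ w.h.p. Letting $y$ run over a grid, we get $(v_\beta^Tu_j)^2\prec1/n$ for all $\beta$ and all $j$ with $|\lambda_j-E|\le\eta_0$.

The first $k_0$ coordinates therefore contribute $O_\prec(\|K\|_1/n)$ to $u_j^TBu_j$. By delocalization, the last $M$ coordinates contribute $O_\prec(rM/n^2)$. Hence $\Xi\prec\|K\|_1/r+M/n$. ∎

### 4.3. Spreading the Gaussian component

For a diagonal matrix $P\ge0$, let $W_P$ be symmetric with independent centered Gaussian entries of variances $(1+\mathbb 1(i=j))(P_{ii}+P_{jj})/n$. For commuting symmetric matrices $A,A'$,
$$\mathbb EW_PAW_P=\frac{PA+AP+P\operatorname{Tr}A+(\operatorname{Tr}PA)I}n,\qquad\mathbb E\operatorname{Tr}W_PA\operatorname{Tr}W_PA'=\frac4n\operatorname{Tr}PAA'.\tag{4.4}$$

Put $\tau=M^{1/64}/r$. In law, $\hat H=H^\circ+\sqrt\tau\,W_\Pi$ with independent summands, where $H^\circ$ is $\hat H$ with the variances of some Gaussian entries reduced. Define
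$$H(s)=H^\circ+\sqrt\tau\,W_{\Pi+sB},\qquad0\le s\le1 .$$
Since $\tau\le1/M$, every $H(s)$ satisfies the hypotheses of Lemma 4.2.

**Lemma 4.3.** *We have $\mathbb EF(H(1))-\mathbb EF(H(0))\to0$.*

*Proof.* Let $R$ be the resolvent of $H(s)$. For points $z_i=E+\zeta_i/n$ as in (4.1), put
$$b_q=n^{1-q}\operatorname{Tr}BR(z_1)\cdots R(z_q).$$
Use Gaussian integration by parts, (4.1) and (4.4). They express $\frac d{ds}\mathbb EF(H(s))$ as $\tau$ times the expectation of a finite sum of terms. Each term is an integral, against one or two of the $\chi_a$, of
$$b_3,\qquad b_2\,m_n,\qquad b_1\,n^{-2}\operatorname{Tr}R^2\qquad\text{or}\qquad b_4,$$
multiplied by the remaining factors of $F$, which are $O_\prec(1)$. We claim that
$$b_q\prec r(\Xi+M^{-1/4})\prod_{i\le q}|\operatorname{Im}\zeta_i|^{-1}.\tag{4.5}$$

The eigenvalues far from $E$ are controlled by
$$\sum_{|\lambda_j-E|>\eta_0}\frac{|u_j^TBu_j|}{(\lambda_j-E)^2}\le\frac2{\eta_0}\operatorname{Tr}|B|\operatorname{Im}R(z_0)\prec\frac r{\eta_0}.$$
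For the near ones we use $n|\lambda_j-z_i|\ge c|\operatorname{Im}\zeta_i|(1+n|\lambda_j-E|)$ and $\sum_j(1+n|\lambda_j-E|)^{-1}\prec1$. The last bound follows from Theorem 1.3. For $q\ge2$ the near and far parts are thus $O_\prec(r\Xi)$ and $O_\prec(r/M)$, up to the factors $|\operatorname{Im}\zeta_i|^{-1}$.

For $q=1$, compare $z_1$ with $z'=E+i\sqrt M/n$. Since $\operatorname{Tr}B=0$, Theorem 1.3 gives $\operatorname{Tr}BR(z')\prec rM^{-1/4}$. The same splitting gives
$$|\operatorname{Tr}B(R(z_1)-R(z'))|\le\frac{C\sqrt M}n\sum_j\frac{|u_j^TBu_j|}{|\lambda_j-z_1||\lambda_j-z'|}\prec\frac{r\Xi}{|\operatorname{Im}\zeta_1|}+\frac r{\sqrt M}.$$
This proves (4.5). By (4.2) and Lemma 4.2, the derivative is $O_\prec(\tau rM^{-1/32})=O_\prec(M^{-1/64})$. ∎

Since $D\ge c_0r/n$, we have in law
$$H(1)=V+\sqrt{t/n}\,\Gamma,\qquad V=H^\circ+\sqrt\tau\,W_{D-c_0r/n},\qquad t=2c_0M^{1/64}/n.$$
The matrix $V$ is $M^{-1}$-admissible. We use the following case of the theorem of Landon, Sosoe and Yau. Here $m_V$ is the normalized trace of the resolvent of $V$.

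**Proposition 4.4** ([16, Theorem 2.2]). *Let $\sigma>0$, $\eta_*\ge n^{-1+\sigma}$ and $n^\sigma\eta_*\le t\le n^{-1/2-\sigma}$. Let $V$ be deterministic with $\|V\|\le n^C$, and suppose that $\operatorname{Im}m_V(y+i\eta)\asymp1$ for $|y-E|\le n^{-1/4}$ and $\eta_*\le\eta\le10$. Let $m_t(z)$ be the unique solution of $m_t=m_V(z+tm_t)$ in the upper half-plane. Then (1.5) holds for $V+\sqrt{t/n}\,\Gamma$ and smooth $O$, with $\pi^{-1}\operatorname{Im}m_t(E+i0)$ in place of $g(E)$.*

By Theorem 1.3 and (1.3), our $V$ satisfies these hypotheses w.h.p., with $\eta_*=M^{1/128}/n$. Also, for a small $c>0$ and all $0<\eta\le t$, the map $a\mapsto m_V(E+i\eta+ta)$ sends the disc $|a-m(E)|\le n^{-c}$ into itself. Its fixed point is $m_t(E+i\eta)$. So the density in the proposition is $g(E)+O(n^{-c})$.

Replacing this density by $g(E)$ changes the left side of (1.5) by $O_\prec(n^{-c})$ when $O$ is smooth. Thus $H(1)$ satisfies (1.5). By Lemmas 4.1 and 4.3, so does $H$. ∎

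## 5. Proof of Theorem 1.2

We may assume $2/3<\gamma\le5/6$. Put $\omega=(\gamma-2/3)/2$ and $r=\lfloor n^{2/3+\omega}\rfloor$. Let $\varepsilon>0$ be much smaller than $\omega$.

### 5.1. Exchanging a row for a Gaussian matrix

Start with $H^{(n)}=H$. Suppose that $H^{(N)}$, of size $N$ and with profile $(s_{ij})$, has been constructed. Let $A$ be its upper left minor of size $N-1$, and let $S=\operatorname{diag}(s_{Nj})_{j<N}$. With a fresh copy of $\Gamma$, define the next matrix and its profile by
$$H^{(N-1)}=A+S^{1/2}\Gamma S^{1/2},\qquad s'_{ij}=s_{ij}+\frac{s_{iN}s_{jN}}{1-s_{NN}} .$$
The new profile again has row sums one. Each step increases its entries by $\asymp n^{-2}$. Off the diagonal, this increase equals the added variance up to $O(n^{-3})$. Hence all $H^{(N)}$ with $n-r\le N\le n$ are $\delta$-admissible, with uniform constants.

Let $\varphi_1,\dots,\varphi_k$ be smooth functions supported in $[-C,2n^\varepsilon]$, bounded together with all their derivatives uniformly in $n$. Extend each of them by
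$$\tilde\varphi(x+iy)=\vartheta(y)\sum_{j=0}^q(-1)^j\varphi^{(2j)}(x)\frac{y^{2j}}{(2j)!},$$
where $\vartheta$ is a smooth cutoff supported in $[-1,1]$ and equal to one near zero. Then $\Delta\tilde\varphi=O(|y|^{2q})$. With $z=2+n^{-2/3}\zeta$, put
$$\chi_a=\frac1{2\pi}\Delta\tilde\varphi_a\cdot\mathbb 1(|\operatorname{Im}\zeta|\ge n^{-\varepsilon}),\qquad L_a(H)=\int\chi_a(\zeta)\log|\det(z-H)|\,d^2\zeta .$$
For $q$ large, Green's formula gives
$$L_a(H)=\operatorname{Tr}\varphi_a(n^{2/3}(H-2))+O_\prec(n^{-1}),\qquad\int|\chi_a|\le Cn^\varepsilon,\qquad\Big|\int\chi_a\Big|+\Big|\int\zeta\chi_a\Big|\le n^{-2}.\tag{5.1}$$
Let $F=f(L_1,\dots,L_k)$, where $f$ is bounded together with its first three derivatives.

**Lemma 5.1.** *For $n-r<N\le n$ we have $|\mathbb EF(H^{(N)})-\mathbb EF(H^{(N-1)})|\le n^{C\varepsilon}\delta$, where $C$ is absolute.*

*Proof.* Put $\alpha=n^{-1/3+3\varepsilon}$ and $\beta=n^{9\varepsilon}\delta$, so that $\alpha^3+\alpha n^{-1/2}\le2\beta$. For $\zeta$ in the support of some $\chi_a$, let
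$$R=(A-z)^{-1},\qquad K=S^{1/2}RS^{1/2},\qquad\theta=1+\operatorname{Tr}K.$$
Primes will denote the same objects at a second such point $z'$, or at its conjugate.

Apply Theorem 1.3 to $H^{(N)}$ at $2+in^{-2/3+\varepsilon}$, then (3.1), and then the formula for the resolvent of a minor used in Lemma 4.2. This gives
$$\max_{i,j}|(R+1)_{ij}|\prec\alpha,\qquad|\theta|+\|K\|_F\prec\alpha .$$

*The row.* Let $(x,h)$ be the last row of $H^{(N)}$. By Lemma 2.1,
$$\frac{\det(z-H^{(N)})}{\det(z-A)}=z-h+x^TRx=1+(z-2)+\theta+\xi_1+\xi_2+O_\prec(\delta).$$
Here $\xi_1=\sum_{i\ne j}R_{ij}x_ix_j\prec\alpha$. The term $\xi_2\prec n^{-1/2}$ consists of $-h$ and the diagonal part of $\xi(R)$. Both are centered given $A$. W.h.p. the logarithm of the ratio is $z-2+U_1+O_\prec(\beta)$, where
$$U_1=\theta+\xi_1+\xi_2-\tfrac12(\theta+\xi_1)^2 .$$

Write $\xi_1=2\sum_jx_jy_j$ with $y_j=\sum_{i<j}R_{ij}x_i\prec\alpha$. By (1.1),
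$$\mathbb E(\xi_1\xi_1'\mid A)=4\sum_j\mathbb E(x_j^2y_jy_j'\mid A).$$
Dropping the last $\ell$ terms of $y_j$ changes it by $O_\prec(\alpha n^{-1/2})$, and then (1.2) applies to $x_j^2$. Using (1.1) and (1.2) once more for $y_jy_j'$, we get
$$\mathbb E(\xi_1\xi_1'\mid A)=2\sum_{i\ne j}K_{ij}K'_{ij}+O_\prec(\beta)=2\operatorname{Tr}KK'+O_\prec(\beta).$$
Therefore $U=U_1$ satisfies $U\prec\alpha$ and
$$\mathbb E(U\mid A)=\theta-\tfrac12\theta^2-\operatorname{Tr}K^2+O_\prec(\beta),\qquad\mathbb E(UU'\mid A)=\theta\theta'+2\operatorname{Tr}KK'+O_\prec(\beta).\tag{5.2}$$

*The Gaussian matrix.* Let $\Gamma_u$ be a matrix Brownian motion with $\Gamma_1=\Gamma$. Put $A_u=A+S^{1/2}\Gamma_uS^{1/2}$ and $K_u=S^{1/2}(A_u-z)^{-1}S^{1/2}$. By Itô's formula,
$$dK_u=-K_u\,d\Gamma_u\,K_u+(K_u^2\operatorname{Tr}K_u+K_u^3)\,du,$$
$$d\log\det(z-A_u)=\operatorname{Tr}K_u\,d\Gamma_u-\tfrac12\big((\operatorname{Tr}K_u)^2+\operatorname{Tr}K_u^2\big)\,du .$$
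Stop when $\|K_u-K\|_F+|\operatorname{Tr}(K_u-K)|$ reaches $\alpha$. By the first equation and the Burkholder–Davis–Gundy inequality, this quantity is $O_\prec(\alpha^2)$ for the stopped process. So w.h.p. no stopping occurs, and
$$\operatorname{Tr}K_u=\theta-1-u\operatorname{Tr}K^2+\mathcal M_u+O_\prec(\alpha^3),$$
where $\mathcal M_u\prec\alpha^2$ is a martingale starting at zero.

Insert this in the second equation. The total increment of $\log\det(z-A_u)$ is $-\frac12+U_2+O_\prec(\beta)$, where
$$U_2=\theta-\tfrac12\theta^2-\operatorname{Tr}K^2+\operatorname{Tr}K\Gamma+\xi_3,$$
and $\xi_3\prec\alpha^2$ is centered given $A$. Thus $U_2\prec\alpha$, and $U_2$ also satisfies (5.2).

*Comparison.* By (5.1), the terms $z-2$ and $-\frac12$ contribute $O(n^{-2})$ to $L_a$. Hence the increments $L_a(H^{(N)})-L_a(A)$ and $L_a(H^{(N-1)})-L_a(A)$ are $O_\prec(n^\varepsilon\alpha)$. Their first and second joint moments given $A$ agree up to $O_\prec(n^{2\varepsilon}\beta)$. A second order Taylor expansion of $f$ at $(L_a(A))_{a\le k}$ completes the proof. ∎

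Put $N=n-r$. Summing over the $r$ steps gives
$$|\mathbb EF(H)-\mathbb EF(H^{(N)})|\le n^{-\omega+C\varepsilon}\to0.\tag{5.3}$$

### 5.2. The limit law

The Gaussian matrices that were added contain a GOE component. In law,
$$H^{(N)}=V+\sqrt{t/N}\,\Gamma,\qquad t=cr/n\asymp n^{-1/3+\omega}.$$
Here $(1-t)^{-1/2}V$ is $\delta$-admissible. Its profile is obtained from that of $H^{(N)}$ by subtracting $t/N$ and dividing by $1-t$. We use the following case of the theorem of Landon and Yau, stated for a right edge.

**Proposition 5.2** ([17, Theorem 2.2 and Lemma 2.3]). *Let $\eta_*=N^{-\phi}$ with $0<\phi\le2/3$, and let $N^\sigma\sqrt{\eta_*}\le t\le N^{-\sigma}$ for some $\sigma>0$. Let $V$ be deterministic, with $\|V\|\le N^C$ and all eigenvalues below $e+\eta_*$. Suppose that, for $\eta_*\le\eta\le10$,*
$$\operatorname{Im}m_V(e+x+i\eta)\asymp\begin{cases}\sqrt{|x|+\eta},&-1\le x\le0,\\ \eta/\sqrt{x+\eta},&0\le x\le1.\end{cases}$$
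*Let $y_*$ solve $tm_V'(y_*)=1$ to the right of the spectrum. Let $E_+=y_*-tm_V(y_*)$, which is the edge of the free convolution, and let $a_*=(t^3|m_V''(y_*)|/2)^{-1/3}$. Then the $k$ largest eigenvalues of $V+\sqrt{t/N}\,\Gamma$, centered at $E_+$ and multiplied by $a_*N^{2/3}$, have the GOE limit law.*

Take $e=2\sqrt{1-t}$ and $\eta_*=N^{-2/3+\omega}$. Let $m_0$ be the Stieltjes transform of the semicircle law on $[-e,e]$. By Theorem 1.4, every eigenvalue of $V$ lies within $O_\prec(n^{-2/3})$ of all points of the corresponding quantile interval. Hence $\operatorname{Im}m_V\asymp\operatorname{Im}m_0$ for $\eta\ge\eta_*$, and the hypotheses hold w.h.p.

For $m_0$ in place of $m_V$, the relation $y=-1/m_0-(1-t)m_0$ gives $y_*=2-t$, $E_+=2$ and $a_*=1$. The point $2-t$ lies at distance at least $t^2/4$ from $e$. For $|y-(2-t)|\le t^2/10$ and $j=0,1,2$, summing the bounds in part 3 of Theorem 1.4 gives
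$$|m_V^{(j)}(y)-m_0^{(j)}(y)|\prec t^{-2j}\Big(\frac1{nt^2}+\frac\delta t\Big).$$
For $j=1,2$ this is negligible compared with $|m_0^{(j)}(y)|\asymp t^{1-2j}$. Thus w.h.p. $y_*=2-t+o(t^2)$ and $a_*=1+o(1)$. Since $E_+$ is the minimum of the convex function $y-tm_V(y)$,
$$|E_+-2|\prec\frac1{nt}+\delta\le Cn^{-2/3-\omega}.$$
So the conclusion of Theorem 1.2 holds for the $k$ largest eigenvalues of $H^{(N)}$.

Finally, fix $x_1,\dots,x_k\in\mathbb R$ and $h>0$. Choose $\varphi_a$ between the indicators of $[x_a,n^\varepsilon]$ and $(x_a-h,2n^\varepsilon)$. Let $f(y)=\prod_af_a(y_a)$, where $f_a$ increases smoothly from $0$ at $a-\frac23$ to $1$ at $a-\frac13$. By (5.1), (5.3) and Lemma 3.1,
$$\mathbb P\big(n^{2/3}(\lambda_{n+1-a}(H)-2)\ge x_a,\ a\le k\big)\le\mathbb P\big(n^{2/3}(\lambda_{N+1-a}(H^{(N)})-2)\ge x_a-h,\ a\le k\big)+o(1).$$
The same inequality holds with the two matrices exchanged. Letting $h\to0$ proves Theorem 1.2. ∎

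## References

[1] O. Ajanki, L. Erdős, T. Krüger. Stability of the matrix Dyson equation and random matrices with correlations. *Probab. Theory Related Fields* 173, 2019.

[2] J. Alt, L. Erdős, T. Krüger, D. Schröder. Correlated random matrices: band rigidity and edge universality. *Ann. Probab.* 48, 2020.

[3] J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.* 41, 2012.

[4] F. Benaych-Georges, A. Knowles. Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055.

[5] P. Bourgade, L. Erdős, H.-T. Yau. Edge universality of beta ensembles. *Comm. Math. Phys.* 332, 2014.

[6] P. Bourgade, L. Erdős, H.-T. Yau, J. Yin. Fixed energy universality for generalized Wigner matrices. *Comm. Pure Appl. Math.* 69, 2016.

[7] S. Chatterjee. A generalization of the Lindeberg principle. *Ann. Probab.* 34, 2006.

[8] Z. Che. Universality of random matrices with correlated entries. *Electron. J. Probab.* 22, 2017.

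[9] G. Chen, X. Lyu. Tracy–Widom law for sample covariance matrices under quadratic form concentration. arXiv:2610.41416.

[10] L. Erdős, T. Krüger, D. Schröder. Random matrices with slow correlation decay. *Forum Math. Sigma* 7, 2019.

[11] L. Erdős, B. Schlein, H.-T. Yau. Universality of random matrices and local relaxation flow. *Invent. Math.* 185, 2011.

[12] L. Erdős, H.-T. Yau, J. Yin. Rigidity of eigenvalues of generalized Wigner matrices. *Adv. Math.* 229, 2012.

[13] F. Götze, A. Naumov, A. Tikhomirov. Semicircle law for a class of random matrices with dependent entries. arXiv:1211.0389.

[14] F. Götze, A. Tikhomirov. Limit theorems for spectra of random matrices with martingale structure. *Teor. Veroyatn. Primen.* 51, 2006.

[15] J. Huang, B. Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. *Probab. Theory Related Fields* 175, 2019.

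[16] B. Landon, P. Sosoe, H.-T. Yau. Fixed energy universality of Dyson Brownian motion. *Adv. Math.* 346, 2019.

[17] B. Landon, H.-T. Yau. Edge statistics of Dyson Brownian motion. arXiv:1712.03881.

[18] R. Ma, T. Misiakiewicz. The anisotropic local law for sample covariance matrices under quadratic-form concentration. arXiv:2609.09440.

[19] F. Merlevède, C. Peligrad, M. Peligrad. On the universality of spectral limit for random matrices with martingale differences entries. arXiv:1306.2048.

[20] L. Pastur. On the spectrum of random matrices. *Theoret. Math. Phys.* 10, 1972.

[21] N. Pillai, J. Yin. Edge universality of correlation matrices. *Ann. Statist.* 40, 2012.

[22] P. von Soosten, S. Warzel. Random characteristics for Wigner matrices. arXiv:1906.10677.

[23] T. Tao, V. Vu. Random matrices: universality of local eigenvalue statistics. *Acta Math.* 206, 2011.

[24] E. Wigner. On the distribution of the roots of certain symmetric matrices. *Ann. of Math.* 67, 1958.

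[25] C. Xu, F. Yang, H.-T. Yau, J. Yin. Bulk universality and quantum unique ergodicity for random band matrices in high dimensions. *Ann. Probab.* 52, 2024.
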